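\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\B}{\{0,1\}}
\newcommand{\KW}{\mathit{KW}}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Lsize}{\mathsf{L}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\SC}{\KW_f\circledast\KW_g}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the KRW-like Theorem for Strong Composition}
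\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The KRW conjecture is an approach to separating $\mathbf{P}$ from $\mathbf{NC}^1$ by showing that depth complexity adds up under composition. Meir (FOCS 2023) proved a variant of it for \emph{strong composition}: there is a constant $\gamma>0.04$ such that for every non-constant $f:\B^m\to\B$ and every $n$, some $g:\B^n\to\B$ satisfies
\[
\CC(\SC)\ge\log\Lsize(\KW_f)-(1-\gamma)\cdot m+n-O(\log(m\cdot n)).
\]
His proof goes through multiplexors, half-duplex protocols, non-deterministic communication, graph coloring and fortification.

We give a short proof that uses none of these, and that quotes only the inequalities of Hoeffding and Kraft. The main step is to choose the degrees of a prefix tree at random. The proof also gives more: the theorem holds with $\gamma=\frac12\log\frac43>0.2$, with $\CC(\KW_f)$ in place of $\log\Lsize(\KW_f)$, and for almost every balanced function~$g$.
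\end{abstract}

\section{Introduction}

No explicit function is known to require formulas of super-logarithmic depth, and the best lower bound is still H{\aa}stad's $(3-o(1))\cdot\log n$~\cite{H98}. Karchmer, Raz, and Wigderson~\cite{KRW95} suggested building harder functions by composition. For $f:\B^m\to\B$ and $g:\B^n\to\B$, the function $f\diamond g$ maps an $m\times n$ matrix $X$ to $f(g(X))$, where $g(X)=(g(X_1),\ldots,g(X_m))$ lists the values of $g$ on the rows. To conclude that $\mathbf{P}\not\subseteq\mathbf{NC}^1$, it would suffice to prove the \emph{weak KRW conjecture}: for every non-constant $f$ and every $n$, there is a $g$ such that the depth complexity of $f\diamond g$ exceeds that of $f$ by at least $n-O(\log(m\cdot n))$.

\paragraph*{The communication complexity approach.}
In the relation $\KW_f$, Alice holds $a\in f^{-1}(1)$, Bob holds $b\in f^{-1}(0)$, and they must name a coordinate where $a$ and $b$ differ. Its communication complexity $\CC(\KW_f)$ equals the depth complexity of~$f$~\cite{KW90}. The natural protocol for $\KW_{f\diamond g}$ finds a row on which the values of $g$ differ, and then finds a differing entry within that row. Strong composition demands an answer of this kind from every protocol.

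\begin{definition}[\cite{M25}]
Let $f:\B^m\to\B$ and $g:\B^n\to\B$ be non-constant. In the \emph{strong composition} $\SC$, Alice holds $X\in(f\diamond g)^{-1}(1)$ and Bob holds $Y\in(f\diamond g)^{-1}(0)$. They must output a pair $(i,j)$ with $g(X_i)\ne g(Y_i)$ and $X_{i,j}\ne Y_{i,j}$.
\end{definition}

\subsection{Our result}

We give a short and self-contained proof of the main theorem of Meir~\cite{M25}, in the following stronger form. A function is \emph{balanced} if it is $1$ on exactly half of its inputs.

\begin{theorem}[main theorem]\label{thm:main}
Let $\gamma=\frac12\log\frac43\approx0.2075$ and let $m,n\ge1$. With probability at least $1-2^{-n}$, a uniformly random balanced function $g:\B^n\to\B$ satisfies, for every non-constant $f:\B^m\to\B$,
\begin{equation}\label{eq:main}
\CC(\SC)\ge\CC(\KW_f)-(1-\gamma)\cdot m+n-5\log(m\cdot n)-14.
\end{equation}
\end{theorem}

Meir's theorem asserts the existence of one such $g$ for each $f$, for some $\gamma>0.04$, and with $\log\Lsize(\KW_f)$ in place of $\CC(\KW_f)$. Here $\Lsize(\KW_f)$ is the least number of leaves in a protocol for $\KW_f$. Since $\log\Lsize(\KW_f)\le\CC(\KW_f)$, Theorem~\ref{thm:main} implies his theorem in full. It also confirms his expectation, stated in~\cite{M25} without proof, that a random inner function works. Like the original, it concerns strong composition only, and yields no new depth lower bound.

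\paragraph*{Previous work.}
Mihajlin and Smal~\cite{MS21} introduced the multiplexor technique that Meir's proof extends. They used it for the composition $U_m\diamond\KW_g$, whose outer relation is the universal relation. Their bound was improved by Wu~\cite{W23}, and then by Chukhin, Kulikov, Mihajlin, and Smal~\cite{CKMS26}, who proved $\CC(U_m\diamond\KW_g)\ge m+n-O(\log n)$ for a random $g$ and $m\le n^2$. For strong composition, Chukhin, Kulikov, and Mihajlin~\cite{CKM25} proved a nearly tight bound when $f$ is parity and $g$ is a random function on $\log m$ bits. For an arbitrary outer function, we know of no proof other than Meir's.

\subsection{Our techniques}

We turn a cheap protocol for $\SC$ into a cheap protocol for $\KW_f$. Walk down the given protocol until only $d\approx n$ bits remain, and suppose that this takes $s$ steps. One can do so while losing at most $s$ bits of the complexity of $\KW_f$, and while keeping the surviving matrices dense in $g^{-1}(a)$ and $g^{-1}(b)$ for all surviving vectors $a$ and $b$. Our \emph{structure theorem} says that $\KW_f$ can then be solved on the surviving vectors with about $s+m\log\frac32$ bits. Thus $2s$ is at least about $\CC(\KW_f)-m\log\frac32$, which gives the main theorem. The structure theorem is proved in three steps.

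\begin{enumerate}
\item The rest of the protocol is a monotone formula of depth $d$. It defines sets of matrices $\cU_a$ and $\cW_b$ that contain the surviving inputs, and any $X\in\cU_a$ and $Y\in\cW_b$ differ in some row $i$ with $a_i\ne b_i$. Few sets arise in this way, so a random $g$ looks random to all of them.

\item Choose a random degree $k_i\in[2^n]$ for every row. The probability that $\cU_a$ contains a tree with these degrees is at least the density of $\cU_a$ in $g^{-1}(a)$. The same holds for $\cW_b$ and independent degrees $\ell_i$. Two such trees can be made to agree on all the rows with $k_i+\ell_i>2^n$, so $a$ and $b$ must differ on one of the other rows.

\item Each player names, from a short list fixed in advance, a degree vector that works for his or her input. Alice then sends her bits in the rows with $k_i+\ell_i\le2^n$. Each row is of this type with probability about $\frac12$, which accounts for the factor $(\frac32)^m$.
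\end{enumerate}

\paragraph*{Comparison with previous works.}
Several ideas come from~\cite{M25}: the walk down the protocol, prefix-thick sets and their intersection, the view of $g^{-1}(0)$ and $g^{-1}(1)$ as samplers, and the final exchange of bits. Lemma~\ref{lem:random-degrees} is a probabilistic form of the count of winning sets due to Salo and T\"orm\"a~\cite[Prop.~5.7]{ST14}, which Meir also uses. Encoding the rest of a protocol as a formula that does not depend on $g$, and then taking a union bound over formulas, appears in~\cite{CKMS26} for $U_m\diamond\KW_g$.

The simplification comes from how these ideas are combined. Meir finds thick sets inside $g^{-1}(a)$ and $g^{-1}(b)$. For a single $g$ these cannot meet in a row where $a_i\ne b_i$, so he compares protocols for two different inner functions. This is what requires multiplexors, half-duplex protocols and graph coloring. We find thick sets inside $\cU_a$ and $\cW_b$, over the full alphabet $\B^n$, so a single function suffices. Next, a random covering replaces the fortification theorem of~\cite{DM18}. Finally, with random degrees one expectation replaces the estimates on the sizes of thick coordinate sets, and no constants have to be tuned.

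\subsection{The organization of the paper}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} states the structure theorem and derives the main theorem from it. Sections~\ref{sec:formulas} and~\ref{sec:thick} carry out the first two steps above, and Section~\ref{sec:structure} completes the proof.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$. We write $\Sigma=\B^n$ and $N=2^n$, and view an $m\times n$ matrix as the string of its rows, an element of $\Sigma^m$. Let $g$ be balanced. For a bit $\alpha$, let $\mu_\alpha$ be the uniform distribution on $g^{-1}(\alpha)$. For $a\in\B^m$, let $\mu_a=\mu_{a_1}\times\cdots\times\mu_{a_m}$, which is the uniform distribution on $g^{-1}(a)=\{X:g(X)=a\}$. We use Hoeffding's inequality for sampling without replacement.

\begin{fact}[\cite{H63}]\label{fact:hoeffding}
Fix $T\subseteq\Sigma$, $\alpha\in\B$ and $\eps>0$. For a uniformly random balanced $g$,
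\[
\Pr\bigl[\mu_\alpha(T)>|T|/N+\eps\bigr]\le e^{-\eps^2N}.
\]
\end{fact}

Protocols are deterministic, with outputs written at the leaves, and $\cX_v\times\cY_v$ denotes the rectangle of inputs that reach the vertex $v$. For disjoint $\cA,\cB\subseteq\B^m$, let $\D(\cA\times\cB)$ be the communication complexity of finding a coordinate where $a\in\cA$ and $b\in\cB$ differ. If $\cA$ or $\cB$ is empty, we set $\D(\cA\times\cB)=-\infty$ and $2^{\D(\cA\times\cB)}=0$. We abbreviate $\D(f)=\CC(\KW_f)$. The following bound is standard.

\begin{proposition}\label{prop:kraft}
If $\cA=\cA_1\cup\cdots\cup\cA_R$, then $2^{\D(\cA\times\cB)}\le2\sum_{r}2^{\D(\cA_r\times\cB)}$. The same holds on Bob's side.
\end{proposition}

\begin{proof}
We may assume that $\cB$ and all the sets $\cA_r$ are non-empty. Let $d_r=\D(\cA_r\times\cB)$ and $h=\lceil\log\sum_r2^{d_r}\rceil$. Since $\sum_r2^{-(h-d_r)}\le1$, Kraft's inequality provides a prefix-free code with lengths $h-d_r$. Alice sends the codeword of an index $r$ with $a\in\cA_r$, and the players finish with $d_r$ more bits. The total is at most $h$.
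\end{proof}

\section{Main theorem}\label{sec:main}

For the rest of the paper, fix $m,n\ge1$ and let
\[
d=\lfloor n-3\log(m\cdot n)\rfloor-8,\qquad\eps=\frac1{4m}.
\]

\subsection{The structure theorem}

\begin{theorem}[structure theorem]\label{thm:structure}
Assume that $d\ge0$. With probability at least $1-2^{-n}$, a uniformly random balanced $g$ has the following property for every non-constant $f:\B^m\to\B$. Suppose that a protocol of depth at most $d$ solves $\SC$ on a rectangle $\cX\times\cY$. Let $\cA\subseteq f^{-1}(1)$ and $\cB\subseteq f^{-1}(0)$ be non-empty, and let $p,q\in(0,1]$ satisfy
\begin{equation}\label{eq:dense}
\mu_a(\cX)\ge p\ \text{ for all }a\in\cA,\qquad\mu_b(\cY)\ge q\ \text{ for all }b\in\cB.
\end{equation}
Then $pq<1$, and
\[
\D(\cA\times\cB)\le\log\tfrac1{pq}+m\log\tfrac32+3\log m+8.
\]
\end{theorem}

\subsection{Proof of the main theorem from the structure theorem}

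Let $c=\CC(\SC)$. Suppose first that $d<0$, so that $n<3\log(mn)+8$. Fix any balanced $g$, and fix $x^0\in g^{-1}(0)$ and $x^1\in g^{-1}(1)$. The players can solve $\KW_f$ by replacing each input bit $\alpha$ with the row $x^\alpha$ and solving $\SC$. Hence $c\ge\D(f)$, which implies~\eqref{eq:main}.

Now suppose that $d\ge0$, and let $g$ be as in Theorem~\ref{thm:structure}. We walk down an optimal protocol for $\SC$. After $s$ steps we are at a vertex $v$, and we hold non-empty sets $\cA,\cB$ and numbers $p,q$ such that
\[
\text{\eqref{eq:dense} holds for }\cX_v\times\cY_v,\qquad pq=2^{-s},\qquad\D(\cA\times\cB)\ge\D(f)-s.
\]
At the root we take $\cA=f^{-1}(1)$, $\cB=f^{-1}(0)$ and $p=q=1$. Suppose that Alice speaks at $v$ (the other case is symmetric), and let $v_0,v_1$ be the children of $v$. The sets
\[
\cA_\sigma=\{a\in\cA:\mu_a(\cX_{v_\sigma})\ge p/2\},\qquad\sigma\in\B,
\]
cover $\cA$. Alice can name one that contains her input using a single bit, so some $\sigma$ satisfies $\D(\cA_\sigma\times\cB)\ge\D(\cA\times\cB)-1$. We move to $v_\sigma$, replace $\cA$ with $\cA_\sigma$, and halve $p$.

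Stop at the first vertex whose subtree has depth at most $d$, and apply Theorem~\ref{thm:structure} there. Since $pq<1$, we have made $s\ge1$ steps. The previous vertex had a subtree of depth at least $d+1$, so $c\ge s+d$. The theorem also gives
\[
\D(f)-s\le s+m\log\tfrac32+3\log m+8.
\]
Alice can always send her whole input, so $\D(f)\le m+\log m+1$. Using $\frac12\log\frac32=\frac12-\gamma$, we get
\begin{align*}
s&\ge\tfrac12\D(f)-(\tfrac12-\gamma)\cdot m-\tfrac32\log m-4\\
&=\D(f)-(1-\gamma)\cdot m+\tfrac12\bigl(m-\D(f)\bigr)-\tfrac32\log m-4\\
&\ge\D(f)-(1-\gamma)\cdot m-2\log m-5.
\end{align*}
Adding $d\ge n-3\log(mn)-9$ yields~\eqref{eq:main}.\qed

\section{Shallow protocols via monotone formulas}\label{sec:formulas}

The inputs of a shallow protocol can be enclosed in sets taken from a small family. What matters is that this family is fixed before $g$ is chosen.

\begin{lemma}\label{lem:formulas}
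Assume that $d\ge0$. There is a family $\cF$ of at most $2^{m+1}(8mn)^{2^d}$ subsets of $\Sigma^m$, depending only on $m$ and $n$, with the following property. If a protocol of depth at most $d$ solves $\SC$ on a non-empty rectangle $\cX\times\cY$, then there are sets $\cU_a,\cW_b\in\cF$, for $a,b\in\B^m$, such that:
\begin{enumerate}
\item\label{item:contain} $\cX\cap g^{-1}(a)\subseteq\cU_a$ and $\cY\cap g^{-1}(b)\subseteq\cW_b$.
\item\label{item:separate} For all $X\in\cU_a$ and $Y\in\cW_b$, some row $i$ satisfies both $a_i\ne b_i$ and $X_i\ne Y_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $4mn$ variables $z_{i,j,\alpha,\beta}$, where $i\in[m]$, $j\in[n]$ and $\alpha,\beta\in\B$. For arbitrary $a,b\in\B^m$ and $X,Y\in\Sigma^m$, define assignments $P(a,X)$ and $Q(b,Y)$ to these variables by
\begin{align*}
P(a,X)_{i,j,\alpha,\beta}=1&\iff a_i=\alpha\text{ and }X_{i,j}=\beta,\\
Q(b,Y)_{i,j,\alpha,\beta}=0&\iff b_i\ne\alpha\text{ and }Y_{i,j}\ne\beta.
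\end{align*}
Given a formula $\phi$ over these variables, with binary AND and OR gates and no negations, let
\[
\cU_a=\{X\in\Sigma^m:\phi(P(a,X))=1\},\qquad\cW_b=\{Y\in\Sigma^m:\phi(Q(b,Y))=0\}.
\]
Let $\cF$ consist of all these sets, over all $a$, $b$, and all $\phi$ of depth at most $d$. By duplicating subformulas, we may assume that $\phi$ is a complete binary tree of depth $d$. There are at most $2^{2^d}(4mn)^{2^d}$ such formulas, which gives the bound on $|\cF|$.

Item~\ref{item:separate} holds for every $\phi$. Indeed, if $\phi(P(a,X))=1$ and $\phi(Q(b,Y))=0$, then by monotonicity some variable $z_{i,j,\alpha,\beta}$ is $1$ in the first assignment and $0$ in the second. This means that $a_i\ne b_i$ and $X_{i,j}\ne Y_{i,j}$.

For Item~\ref{item:contain}, we build $\phi$ from the protocol as in~\cite{KW90}. After removing the messages that are constant on the current rectangle, every vertex has a non-empty rectangle. Consider a leaf $v$ with output $(i,j)$. The output is correct on all of $\cX_v\times\cY_v$, so there are bits $\alpha,\beta$ such that $(g(X_i),X_{i,j})=(\alpha,\beta)$ on $\cX_v$ and $(g(Y_i),Y_{i,j})=(1-\alpha,1-\beta)$ on $\cY_v$. Label this leaf with $z_{i,j,\alpha,\beta}$. Label Alice's vertices with OR and Bob's vertices with AND. By induction from the leaves, the subformula at each vertex $v$ accepts $P(g(X),X)$ for all $X\in\cX_v$ and rejects $Q(g(Y),Y)$ for all $Y\in\cY_v$. At the root, this is Item~\ref{item:contain}.
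\end{proof}

\section{Prefix-thick sets with random degrees}\label{sec:thick}

For $S\subseteq\Sigma^m$ and a prefix $w$, write $S_w=\{w':ww'\in S\}$. The next definition says that the prefix tree of $S$ contains a tree that branches $k_i$ ways in row $i$. The definition and the two lemmas after it apply to strings of any length, with $N$ and $\eps$ held fixed.

\begin{definition}
A subset of $\Sigma^0$ is \emph{thick} (for the empty vector) if it is non-empty. For $m\ge1$ and $k=(k_1,k')\in[N]^m$, a set $S\subseteq\Sigma^m$ is \emph{$k$-thick} if the set
\[
T(S,k')=\{x\in\Sigma:S_x\text{ is }k'\text{-thick}\}
\]
has at least $k_1$ elements. The \emph{branching sets} of $S$ are the sets $T(S_w,k')$, where $i\in[m]$, $w\in\Sigma^{i-1}$ and $k'\in[N]^{m-i}$. There are at most $m\cdot N^{m-1}$ of them.
\end{definition}

\begin{lemma}\label{lem:agree}
If $S\subseteq\Sigma^m$ is $k$-thick and $S'\subseteq\Sigma^m$ is $\ell$-thick, then there are $X\in S$ and $Y\in S'$ such that $X_i=Y_i$ whenever $k_i+\ell_i>N$.
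\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Write $k=(k_1,k')$ and $\ell=(\ell_1,\ell')$. The sets $T(S,k')$ and $T(S',\ell')$ are non-empty, and they intersect if $k_1+\ell_1>N$. Choose $X_1$ from the first and $Y_1$ from the second, with $X_1=Y_1$ if possible. Then apply the induction hypothesis to $S_{X_1}$ and $S'_{Y_1}$.
\end{proof}

A \emph{random degree} is the number $k=\max\{1,\lceil(\theta-\eps)N\rceil\}\in[N]$, where $\theta$ is uniform in $[0,1]$. For a non-empty $T\subseteq\Sigma$, we have $k\le|T|$ exactly when $\theta\le|T|/N+\eps$. Thus
\begin{equation}\label{eq:one-degree}
\Pr\bigl[k\le|T|\bigr]=\min\{1,\,|T|/N+\eps\}.
\end{equation}
If $k$ and $\ell$ are random degrees obtained from independent $\theta$ and $\theta'$, then
\begin{equation}\label{eq:two-degrees}
\Pr[k+\ell>N]\ge\Pr[\theta+\theta'>1+2\eps]=\tfrac12(1-2\eps)^2.
\end{equation}
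The last quantity is positive, and is at least $\frac12-2\eps$. A \emph{random degree vector} is a vector of independent random degrees.

\begin{lemma}\label{lem:random-degrees}
Let $S\subseteq\Sigma^m$, and let $\nu_1,\ldots,\nu_m$ be distributions on $\Sigma$ such that $\nu_i(T)\le|T|/N+\eps$ for every $i$ and every branching set $T$ of $S$. Then a random degree vector $k$ satisfies
\[
\Pr[S\text{ is }k\text{-thick}]\ge(\nu_1\times\cdots\times\nu_m)(S).
\]
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Every branching set $T$ satisfies $\Pr[k_1\le|T|]\ge\nu_1(T)$: this is obvious if $T$ is empty, and follows from~\eqref{eq:one-degree} otherwise. Hence
\[
\Pr_k[S\text{ is }k\text{-thick}]
\ge\E_{k'}\bigl[\nu_1(T(S,k'))\bigr]
=\E_{x\sim\nu_1}\Pr_{k'}[S_x\text{ is }k'\text{-thick}]
\ge\E_{x\sim\nu_1}\bigl[(\nu_2\times\cdots\times\nu_m)(S_x)\bigr].
\]
The last step is the induction hypothesis, which applies because the branching sets of $S_x$ are branching sets of $S$. The right-hand side equals $(\nu_1\times\cdots\times\nu_m)(S)$.
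\end{proof}

\section{Proof of the structure theorem}\label{sec:structure}

\subsection{The choice of $g$}

Let $\cF$ be the family from Lemma~\ref{lem:formulas}. Call a balanced function $g$ \emph{good} if $\mu_\alpha(T)\le|T|/N+\eps$ for both bits $\alpha$ and for every branching set $T$ of every member of $\cF$. The number of pairs $(\alpha,T)$ is at most
\[
2\cdot mN^{m-1}\cdot2^{m+1}(8mn)^{2^d}\le2^{5mn}\cdot2^{4mn\cdot2^d}\le2^{9mn\cdot2^d}.
\]
By the choice of $d$ we have $N\ge2^8(mn)^3\cdot2^d$, and so $\eps^2N\ge16mn\cdot2^d$. By Fact~\ref{fact:hoeffding} and a union bound, a random balanced $g$ fails to be good with probability at most $2^{-7mn\cdot2^d}\le2^{-n}$. It remains to prove the conclusion of Theorem~\ref{thm:structure} for every good $g$.

\subsection{The protocol for $\cA\times\cB$}

Let $\cX,\cY,\cA,\cB,p,q$ be as in the theorem, and let $\cU_a,\cW_b$ be the sets from Lemma~\ref{lem:formulas}. For $k,\ell\in[N]^m$, define
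\begin{gather*}
\cA_k=\{a\in\cA:\cU_a\text{ is }k\text{-thick}\},\qquad
\cB_\ell=\{b\in\cB:\cW_b\text{ is }\ell\text{-thick}\},\\
I(k,\ell)=\{i\in[m]:k_i+\ell_i\le N\}.
\end{gather*}
We make two observations.
\begin{enumerate}
\item[(A)] \emph{For random degree vectors $k$ and $\ell$, each $a\in\cA$ lies in $\cA_k$ with probability at least $p$, and each $b\in\cB$ lies in $\cB_\ell$ with probability at least $q$.}

Since $g$ is good, Lemma~\ref{lem:random-degrees} applies to $\cU_a$ with $\nu_i=\mu_{a_i}$. Together with Item~\ref{item:contain} of Lemma~\ref{lem:formulas}, it gives $\Pr[a\in\cA_k]\ge\mu_a(\cU_a)\ge\mu_a(\cX)\ge p$. The argument for $b$ is the same.

\item[(B)] \emph{Any $a\in\cA_k$ and $b\in\cB_\ell$ differ in some coordinate of $I(k,\ell)$.}

Lemma~\ref{lem:agree} provides $X\in\cU_a$ and $Y\in\cW_b$ that agree on all rows outside $I(k,\ell)$. The row given by Item~\ref{item:separate} of Lemma~\ref{lem:formulas} must therefore lie in $I(k,\ell)$.
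\end{enumerate}

We first show that $pq<1$. If $p=q=1$, then by (A), independent random degree vectors satisfy $\cA_k=\cA$ and $\cB_\ell=\cB$ with probability $1$. By~\eqref{eq:two-degrees}, the set $I(k,\ell)$ is empty with positive probability. This contradicts (B).

We now bound $\D(\cA\times\cB)$. By (B), on $\cA_k\times\cB_\ell$ Alice can send the bits of $a$ in $I(k,\ell)$, and Bob can reply with a coordinate where $b$ differs. Thus
\begin{equation}\label{eq:piece}
2^{\D(\cA_k\times\cB_\ell)}\le2m\cdot2^{|I(k,\ell)|}.
\end{equation}
For independent random degree vectors, the coordinates enter $I(k,\ell)$ independently. By~\eqref{eq:two-degrees}, each does so with probability at most $\frac12+2\eps$. Hence
\begin{equation}\label{eq:moment}
\E\bigl[2^{|I(k,\ell)|}\bigr]\le\bigl(\tfrac32+2\eps\bigr)^m\le e^{1/3}\cdot\bigl(\tfrac32\bigr)^m.
\end{equation}

Draw independent random degree vectors $k^1,\ldots,k^R$ and $\ell^1,\ldots,\ell^{R'}$, where $R=\lceil2m/p\rceil\le3m/p$ and $R'=\lceil2m/q\rceil\le3m/q$. By (A), a given $a\in\cA$ is missed by all the sets $\cA_{k^r}$ with probability at most $(1-p)^R\le e^{-2m}$, and similarly for a given $b\in\cB$. Since $|\cA|+|\cB|\le2^m$, with probability at least $1-2^me^{-2m}>\frac12$ the sets $\cA_{k^r}$ cover $\cA$ and the sets $\cB_{\ell^{r'}}$ cover $\cB$. When this happens, two applications of Proposition~\ref{prop:kraft}, followed by~\eqref{eq:piece}, give
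\[
2^{\D(\cA\times\cB)}\le4\sum_{r,r'}2^{\D(\cA_{k^r}\times\cB_{\ell^{r'}})}\le8m\sum_{r,r'}2^{|I(k^r,\ell^{r'})|}.
\]
The left-hand side is not random, and the right-hand side is always non-negative. So the expectation of the right-hand side is at least $\frac12\cdot2^{\D(\cA\times\cB)}$. By~\eqref{eq:moment},
\[
2^{\D(\cA\times\cB)}\le16m\cdot\frac{3m}{p}\cdot\frac{3m}{q}\cdot e^{1/3}\cdot\bigl(\tfrac32\bigr)^m\le\frac{2^8\cdot m^3}{pq}\cdot\bigl(\tfrac32\bigr)^m.
\]
Taking logarithms proves Theorem~\ref{thm:structure}, and with it Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{CKMS26}

\bibitem[CKM25]{CKM25}
N.~Chukhin, A.~S. Kulikov, and I.~Mihajlin.
Toward better depth lower bounds: Strong composition of XOR and a random function.
In \emph{STACS}, 2025. arXiv:2410.10189.

\bibitem[CKMS26]{CKMS26}
N.~Chukhin, A.~S. Kulikov, I.~Mihajlin, and A.~V. Smal.
Solving one of many instances is almost as hard as solving one.
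arXiv:2611.36230, 2026.

\bibitem[DM18]{DM18}
I.~Dinur and O.~Meir.
Toward the KRW composition conjecture: Cubic formula lower bounds via communication complexity.
\emph{Computational Complexity}, 27(3), 2018.

\bibitem[H{\aa}s98]{H98}
J.~H{\aa}stad.
The shrinkage exponent of de Morgan formulas is 2.
\emph{SIAM Journal on Computing}, 27(1), 1998.

\bibitem[Hoe63]{H63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{Journal of the American Statistical Association}, 58(301), 1963.

\bibitem[KRW95]{KRW95}
M.~Karchmer, R.~Raz, and A.~Wigderson.
Super-logarithmic depth lower bounds via the direct sum in communication complexity.
\emph{Computational Complexity}, 5(3/4), 1995.

\bibitem[KW90]{KW90}
M.~Karchmer and A.~Wigderson.
Monotone circuits for connectivity require super-logarithmic depth.
\emph{SIAM Journal on Discrete Mathematics}, 3(2), 1990.

\bibitem[Mei25]{M25}
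O.~Meir.
Toward better depth lower bounds: A KRW-like theorem for strong composition.
\emph{SIAM Journal on Computing}, 54(5):1193--1240, 2025. Preliminary version in FOCS 2023. arXiv:2306.00615.

\bibitem[MS21]{MS21}
I.~Mihajlin and A.~Smal.
Toward better depth lower bounds: The XOR-KRW conjecture.
In \emph{CCC}, 2021.

\bibitem[ST14]{ST14}
V.~Salo and I.~T\"orm\"a.
Playing with subshifts.
\emph{Fundamenta Informaticae}, 132(1), 2014.

\bibitem[Wu23]{W23}
H.~Wu.
An improved composition theorem of a universal relation and most functions via effective restriction.
arXiv:2310.07422, 2023.

\end{thebibliography}

\end{document}
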